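\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{princ}[thm]{Principle}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\CC}{\mathsf C}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\SEP}{\mathsf{SEP}}
\newcommand{\DCA}{\Delta\textup{-}\mathsf{CA}}
\newcommand{\INDEC}{\mathsf{INDEC}}
\newcommand{\ABW}{\mathsf{ABW}}
\newcommand{\FIN}{\mathsf{FIN}}
\newcommand{\HGT}{\mathsf{HGT}}
\newcommand{\UAC}{\mathsf{UAC}}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ACAo}{\mathsf{ACA}_0^\omega}
\newcommand{\Zo}{\mathsf Z_2^\omega}
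\newcommand{\cocode}{\mathsf{cocode}}
\newcommand{\Korg}{\mathsf{Korg}}
\newcommand{\ADS}{\mathsf{ADS}}
\newcommand{\CBN}{\mathsf{CB}\mathbb N}
\newcommand{\HYP}{\mathrm{HYP}}

\begin{document}
\title[Choosing from finite sets in Reverse Mathematics]{Choosing from finite sets in Reverse Mathematics: K\"onig's lemma and the structure of hyperarithmetical analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a non-empty finite set $K$ of positive integers, let $\CC_K$ state that a sequence of trees, each having a number of paths that lies in $K$, admits a sequence of paths. This is a case of K\"onig's infinity lemma for sets of reals, and a theorem of hyperarithmetical analysis. We determine all implications between these principles: $\CC_K$ implies $\CC_L$ if and only if some function $\sum_{j\geq1}c_j\binom nj$ with $c_j\in\N$ maps $L$ into $K$, and conjunctions yield nothing more. Hence $\CC_{\{1,2\}},\CC_{\{2,3\}},\dots$ are independent over $\Delta^1_1$-comprehension. We also prove that $\Pi^1_1$-separation implies choice for finite sets but not the arithmetical Bolzano--Weierstrass theorem, and that $\Sigma^1_1$-choice for numbers does not imply $\Sigma^1_1$-choice for sets. This completes the diagram of implications between nine systems of hyperarithmetical analysis. In higher-order Reverse Mathematics, the criterion for $\CC_K$ remains valid over the strong system $\Zo$, which settles questions of Sanders on K\"onig's lemma for countable sets.
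\end{abstract}
\maketitle

\section{Introduction}
A finite set of reals that is given by a membership test need not come with a list of its elements. This paper measures the cost of choosing from infinitely many such sets. Our principles have a second-order reading, where the test is an arithmetical formula, and a third-order reading, where it is an arbitrary characteristic function. We treat the two side by side.

\subsection{Historical background and motivation}
Three lines of work lead to our results.

\smallskip

First of all, Sanders \cite{San} studies K\"onig's infinity lemma in Reverse Mathematics (RM) for \emph{sets of reals}. For countable sets, i.e.\ sets with an injection to $\N$, he places it between two enumeration principles $\cocode_0$ and $\cocode_1$. He leaves its position open, as well as the question whether $\cocode_1$ implies the lemma for arbitrary finite sets. He also shows that several theorems about countable sets become equivalent once the Cantor--Bernstein theorem is added, and suggests that the RM zoo is tamer in this setting. In \cite{San2}, many theorems of analysis are placed between choice for finite sets and countable choice.

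\smallskip

Secondly, restricting such principles to arithmetical sets leads to \emph{hyperarithmetical analysis}. A theory belongs to this area if it holds in every $\HYP(X)$ and its $\omega$-models are closed under join and hyperarithmetical reducibility. The subject goes back to Kreisel \cite{Kre} and Friedman \cite{Fri}. Steel \cite{Ste} invented forcing with tagged trees to separate $\Delta^1_1$-comprehension from $\Sigma^1_1$-choice. Van Wesep \cite{VW} separated unique choice from $\Delta^1_1$-comprehension and showed that there is no weakest theory in this area. Montalb\'an \cite{Mon,Mon2} added Jullien's theorem $\INDEC$ and $\Pi^1_1$-separation, and further separations are due to Neeman \cite{Nee}, Conidis \cite{Con}, and Barnes, Goh, and Shore \cite{BGS}; see also \cite{Has}. The work closest to ours is Goh's theorem \cite{Goh} that $\Delta^1_1$-comprehension does not imply choice for finite sets. In all, a small number of natural theories have been separated, usually with a variant of Steel's forcing designed for the occasion.

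\smallskip

Thirdly, the implications between axioms of choice for finite sets over $\mathsf{ZF}$ are described by a group-theoretic criterion due to Mostowski and Gauntt; see \cite{Mos,Tru}. That theory trivialises for sets of reals, where one picks the least element. In RM we have no means of recognising the least element, and a different theory emerges.

\subsection{Finite sets and Reverse Mathematics}\label{detail}
Let $\CC_K$ be countable choice for sets whose sizes lie in $K$. This is K\"onig's infinity lemma for levels of those sizes, with each vertex joined to every vertex of the next level. We answer the following questions.
\begin{enumerate}
\item[(Q0)] How does the strength of $\CC_K$ depend on $K$?
\item[(Q1)] How does choice for finite sets compare to separation and to the Bolzano--Weierstrass theorem?
\item[(Q2)] Does choice for numbers imply choice for sets?
\item[(Q3)] Do strong comprehension axioms erase the differences between the third-order versions?
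\end{enumerate}

Regarding (Q0), call $f$ \emph{combinatorial} if it is a finite sum
\[
f(n)=\sum_{j\geq1}c_j\binom nj\qquad\text{with all }c_j\in\N.
\]
These are Myhill's combinatorial polynomials \cite{Myh}, normalised by $f(0)=0$. Our main result, Theorem \ref{main}, states for non-empty finite $K$ and $L$ that
\begin{center}
\emph{$\CC_K$ implies $\CC_L$ if and only if a combinatorial function maps $L$ into $K$.}
\end{center}
Moreover, a collection of these principles implies $\CC_L$ only if one of its members does. For example, $\CC_{\{1,3\}}$ implies $\CC_{\{1,2\}}$ and $\CC_{\{2,3\}}$, but not $\CC_{\{1,2,3\}}$. It follows that every countable partial order is realised by conjunctions of these cases of K\"onig's lemma.

\smallskip

Regarding (Q1) and (Q2), consider the following diagram of second-order systems, which are defined in Section \ref{axioms}:
\begin{equation}\label{diagram}
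\begin{array}{ccccccccc}
\AC&\to&\NC&\to&\SEP&\to&\DCA&\to&\INDEC\\
&&\downarrow&&\downarrow&&&&\downarrow\\
&&\ABW&\to&\FIN&\to&\HGT&\to&\UAC
\end{array}
\end{equation}
We prove the implication $\SEP\to\FIN$, and we give $\omega$-models for
\[
\NC\not\to\AC,\quad \SEP\not\to\ABW,\quad \FIN\not\to\ABW,\quad \HGT\not\to\FIN,\quad \DCA\not\to\HGT.
\]
To our knowledge all of these are new. The first non-implication strengthens theorems of Steel and Montalb\'an, and the last strengthens Goh's theorem. Together with results of Neeman and Conidis, they show that \eqref{diagram} is complete.

\smallskip

As to (Q3), the answer is negative. The criterion for $\CC_K$ and the last four non-implications also hold for the third-order principles over $\Zo$, with countable sets as counterexamples. Corollary \ref{third} lists the consequences for the principles of \cite{San}.

\section{Preliminaries}
\subsection{Reverse Mathematics}
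We refer to \cite{Sim} for second-order RM, to \cite{Koh} for higher-order RM, and to \cite{Sac} for hyperarithmetical theory. The system $\ACAo$ is Kohlenbach's base theory together with Feferman's search operator $\mu$. The system $\Zo$ adds, for each $k$, a type two functional $\mathsf S_k$ deciding the $\Sigma^1_k$-formulas of second-order arithmetic. In either language, an \emph{$\omega$-model} has the standard natural numbers, and so satisfies full induction. Our metatheory is $\mathsf{ZFC}$.

We use the following term model construction, as in Hunter \cite{Hun}.

\begin{lem}\label{term}
Let $M\subseteq\N^\N$ and let $\EE$ be a set of type two functionals containing $\mu$. Suppose that every closed term of type one, with constants for the elements of $M\cup\EE$, denotes an element of $M$. Then $M$ is the type one part of an $\omega$-model of $\ACAo$ in which every object is denoted by a closed term.
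\end{lem}
\begin{proof}
For closed terms of type zero, let $s\approx t$ mean that they have the same value. At higher types, let $s\approx t$ mean that $su\approx tv$ whenever $u\approx v$. All constants are related to themselves, hence so are all closed terms. The quotient is an extensional type structure with type one part $M$. Quantifier-free choice of numbers is provided by $\mu$.
\end{proof}

Apart from the combinators, all constants have type level at most two. Thus a term of type zero with free variables of types zero and one has a normal form in which only number variables are bound. In particular, it is arithmetically definable when $\EE=\{\mu\}$.

\subsection{Some axioms of hyperarithmetical analysis}\label{axioms}
In the second-order reading, a \emph{matrix} is an arithmetical formula and the base theory is $\ACA$. In the third-order reading, it is a quantifier-free formula with parameters of any type, and the base theory is $\ACAo$. Thanks to $\mu$, matrices are closed under number quantifiers in both cases.

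A \emph{$\Sigma$-formula} has the form $(\exists x\in2^\N)\theta$ for a matrix $\theta$. A \emph{class} has the form $\{x\in2^\N:\theta(x)\}$, and a sequence of classes $(A_n)$ is given by one matrix $\theta(n,x)$. Sets, functions, tuples, and sequences are coded injectively in $2^\N$. A class has \emph{size $k$} if some list of $k$ distinct members exhausts it, and is \emph{infinite} if it has $k$ distinct members for every $k$.

\begin{princ}[Choice of sets]
$\AC$ states that for every sequence $(A_n)$ of non-empty classes there is a sequence $(x_n)$ with $x_n\in A_n$ for all $n$. It has the following restrictions.
\begin{itemize}
\item $\FIN$: each $A_n$ has finite size.
\item $\HGT$: there is $g\in\N^\N$ such that each $A_n$ has size at most $g(n)$.
\item $\CC_K$: the size of each $A_n$ belongs to $K$. We write $\UAC$ for $\CC_{\{1\}}$.
\end{itemize}
\end{princ}

\begin{princ}[Choice of numbers]
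$\NC$ states that for every $\Sigma$-formula $\varphi$,
\[
(\forall n)(\exists m)\varphi(n,m)\to(\exists g\in\N^\N)(\forall n)\varphi(n,g(n)).
\]
Bounded $\NC$ is the case where $\varphi(n,m)$ implies $m<e(n)$ for a given function $e$. The case $m<2$ is $\SEP$. If in addition $m$ is unique for each $n$, we obtain $\DCA$.
\end{princ}

\begin{princ}[$\ABW$]
Every infinite class has an accumulation point in $2^\N$.
\end{princ}

In the second-order reading, $\AC$, $\FIN$, $\HGT$, and $\UAC$ are $\Sigma^1_1$-choice and its finite \cite{Goh}, height \cite{San2}, and weak versions. Likewise, $\SEP$ is $\Pi^1_1$-separation and $\DCA$ is $\Delta^1_1$-comprehension. By \cite[V.5.4]{Sim}, the members of an arithmetical class correspond bijectively to the paths of a tree, which gives the form of $\CC_K$ in the abstract. The second-order statement $\INDEC$ says that a scattered indecomposable linear order is indecomposable to the left or to the right. It enters only through cited results.

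In the third-order reading, $\AC$ is $\mathsf{QF}$-$\mathsf{AC}^{0,1}$ and $\NC$ is the principle $\mathsf{NCC}$ of \cite{NS}. By \cite{San}, $\UAC$ is equivalent to $\cocode_1$, which states that a set with a bijection to $\N$ can be enumerated. The same statement for injections is $\cocode_0$.

\section{Reverse Mathematics and finite sets}
\subsection{Introduction}
The implications are proved in Section \ref{positive}. For the non-implications we introduce \emph{frames} in Section \ref{frames}. A frame assigns a model $M_W$ to every $W\subseteq\N$, and reduces separation problems to the choice of $W$. We make such choices in Sections \ref{sizes} and \ref{bw}. Tagged trees appear only in Section \ref{steel}, which constructs the frame for the second-order results, and in Section \ref{numbers}, which answers (Q2).

\subsection{Separation implies K\"onig's lemma}\label{positive}
The results of this section hold in both readings and use no additional induction.

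\begin{thm}\label{sepfin}
$\SEP$ implies $\FIN$.
\end{thm}
\begin{proof}
Let the classes $A_n$ be finite and non-empty. For each clopen $O\subseteq2^\N$, the class $A_n$ meets $O$ or its complement. Both alternatives are $\Sigma$-formulas. By $\SEP$ there is a set $\mathcal U$ of pairs such that
\[
(n,O)\in\mathcal U\to A_n\cap O\neq\emptyset,\qquad (n,O)\notin\mathcal U\to A_n\not\subseteq O.
\]
For a tuple $\vec x$ in $2^\N$, let $O_j(\vec x)$ consist of the points that share their first $j$ bits with some entry of $\vec x$. Call $\vec x$ \emph{$n$-large} if $(n,O_j(\vec x))\in\mathcal U$ for all $j$.

A list of all members of $A_n$ is $n$-large. Conversely, every $n$-large tuple has an entry in $A_n$. Indeed, otherwise $O_j(\vec x)$ would miss the finite class $A_n$ for large $j$.

The $n$-large $k$-tuples are the paths of a $2^k$-branching tree that is uniformly computable from $\mathcal U$. By arithmetical comprehension, take for each $n$ the least $k$ for which this tree is infinite, and its leftmost path. Choose the first entry of that path which satisfies the matrix defining $A_n$.
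\end{proof}

\begin{lem}\label{easy}
\leavevmode
\begin{enumerate}
\item[(a)] If $K,L$ are finite and a combinatorial function maps $L$ into $K$, then $\CC_K$ implies $\CC_L$.
\item[(b)] Bounded $\NC$ implies $\ABW$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), let $f(n)=\sum_{j\geq1}c_j\binom nj$ be the function. Let $A'_n$ consist of the tuples $(c,x_1,\dots,x_j)$ such that $j\geq1$, $c<c_j$, and $x_1,\dots,x_j$ are members of $A_n$ in strictly increasing lexicographic order. If $A_n$ has size $l$, then $A'_n$ has size $f(l)$. Any member of $A'_n$ provides a member of $A_n$.

For (b), let $A$ be infinite. For each $n$, choose a string $s_n$ of length $n$ that is extended by two distinct members of $A$. Any path through the tree of initial segments of the $s_n$ is an accumulation point of $A$.
\end{proof}

In particular, for non-empty $K$ the principle $\CC_K$ lies between $\UAC$ and $\AC$. Its second-order version is therefore a theorem of hyperarithmetical analysis.

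\subsection{Frames}\label{frames}
Fix a countable transitive model $V$ of a sufficiently large finite part of $\mathsf{ZFC}$. Until Section \ref{steel}, the letters $F,D,N$ denote finite subsets of $\N$.

Consider sets $M_F\subseteq\N^\N$ that increase with $F$, and a set $\EE$ of functionals, such that each $M_F$ satisfies the hypothesis of Lemma \ref{term}. For $W\subseteq\N$, put
\[
M_W=\bigcup\{M_F:F\subseteq W\text{ finite}\}.
\]
We identify $M_W$ with its term model. A matrix is then an equation between terms, so its truth value is the same in all these models that contain its arguments. In particular, $\Sigma$-sentences persist when $W$ grows.

Let $\varphi$ be a $\Sigma$-sentence with parameters in $M_F$, and let $\DD$ be a family of finite sets. With $F$ understood, we say that $\varphi$ is \emph{frequent in $\DD$} if for every $N$ there is $D\in\DD$ with $D\cap N=\emptyset$ and $M_{F\cup D}\models\varphi$.

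\begin{defi}
These data form a \emph{frame} if, with the functionals restricted to $M_\N$, they belong to a generic extension $V^*$ of $V$ and satisfy the following.
\begin{enumerate}
\item[(F1)] Each $M_F$ satisfies $\AC$, and $M_F\cap M_{F'}=M_{F\cap F'}$.
\item[(F2)] There are $w_i\in2^\N\cap(M_{\{i\}}\setminus M_\emptyset)$ such that the relation $x=w_i$, in the variables $x$ and $i$, is defined on $M_\N$ by a matrix with parameters in $M_\emptyset$.
\item[(F3)] Let $\varphi$ be a $\Sigma$-formula with parameters in $M_F$, and let $(\DD_k)$ be a computable sequence of families. Suppose that for every $n$ there is $m$ such that $\varphi(n,m)$ is frequent in every $\DD_k$. Then some function in $M_F$ selects such an $m$ for every $n$.
\end{enumerate}
\end{defi}

By (F1) and (F2), we have $w_i\in M_W$ if and only if $i\in W$. Moreover, $\{w_i:i\in W\}$ is a countable set in $M_W$, with injection $w_i\mapsto i$. No sequence in $M_W$ lists infinitely many of its elements, since that sequence would lie in some $M_F$.

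We call $W$ \emph{generic} if $W\in V[H]$ for a filter $H$ that is generic over $V^*$ for a computable partial order.

\begin{thm}\label{exist}
\leavevmode
\begin{enumerate}
\item[(a)] There is a frame with $\EE=\{\mu\}$.
\item[(b)] There is a frame in which $M_W\models\Zo$ for every infinite generic $W$.
\end{enumerate}
\end{thm}

In the first frame the matrices are the arithmetical formulas. Hence a theorem about all frames yields both a second-order $\omega$-model and an $\omega$-model of $\Zo$. Part (a) is proved in Section \ref{steel}.

\begin{proof}[Proof of part \textup{(b)}]
Let $(w_i)_{i\in\N}$ be generic over $V$ for the finite support product of Cohen forcings, and let $V^*$ be the extension. Put $V_F=V[(w_i)_{i\in F}]$ and $M_F=\N^\N\cap V_F$. Let $\EE$ consist of $\mu$, the functionals $\mathsf S_k$ deciding $\Sigma^1_k$-truth in $M_\N$, and the functional $P$ with $P(w_i)=i+1$ and $P(x)=0$ elsewhere.

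Let $W$ be $\N$ or an infinite generic set, and let $F\subseteq W$. By the product lemma, $(w_i)_{i\in W\setminus F}$, listed in order, is a generic sequence of Cohen reals over $V_F$. The set $M_W$ consists of the reals added by finitely many of its terms, and does not change when finitely many bits are flipped. So a second-order sentence with parameters in $M_F$ holds in $M_W$ exactly if the empty condition forces this over $V_F$.

It follows that $\mathsf S_k$ is correct in $M_W$. It also follows that the restriction of $\mathsf S_k$ to $M_F$ is uniformly definable in $V_F$. The same holds for $P$, using $(w_i)_{i\in F}$ as a parameter. By the remark after Lemma \ref{term}, terms with arguments in $M_F$ can be evaluated in $V_F$. Thus $M_F$ is closed under terms and satisfies $\AC$, and $M_W\models\Zo$. The rest of (F1) is a standard property of product forcing, and $P$ gives (F2).

Finally, $\varphi(n,m)$ is frequent in $\DD_k$ if and only if for every $N\supseteq F$ there are $D\in\DD_k$ disjoint from $N$ and a condition on the coordinates in $D$ that forces $M_{F\cup D}\models\varphi(n,m)$ over $V_F$. One direction is the truth lemma. For the other, we may take $D$ disjoint from the support of any given condition, and use genericity. So frequency is a relation in $V_F$, which gives (F3).
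\end{proof}

\subsection{K\"onig's lemma and combinatorial functions}\label{sizes}
Identify $\N$ with $\N\times\N$, and call $\{y:(m,y)\in U\}$ the $m$-th \emph{column} of $U$. Let $L$ be either a finite set of at least two positive integers or the set $\N^+$ of all positive integers.

We force with finite sequences $a=(a_0,\dots,a_{r-1})$ of finite subsets of $\N$ whose sizes lie in $L$, ordered by extension. Let $W_a$ be the finite set with these columns, and let $W$ be the union of the $W_a$ along a generic filter. For $L=\N^+$ the resulting model is a variant of Goh's \cite{Goh}. Part (d) below is the heart of the paper. Obtaining combinatorial functions from least supports is an idea from the theory of isols and Dedekind-finite cardinals \cite{Myh,Ell}.

\begin{thm}\label{columns}
In any frame, the following hold.
\begin{enumerate}
\item[(a)] $\CC_L$ fails in $M_W$, for classes whose union is countable.
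\item[(b)] $M_W\models\DCA$.
\item[(c)] If $L=\N^+$, then $M_W\models\HGT$.
\item[(d)] If $K,L$ are finite and no combinatorial function maps $L$ into $K$, then $M_W\models\CC_K$.
\end{enumerate}
\end{thm}
\begin{proof}
For (a), take $A_n=\{w_{(n,y)}:(n,y)\in W\}$.

For the other parts, consider an instance of the principle in $M_W$. Let $a$ be a condition in the generic filter that forces its hypothesis, and is so long that the parameters lie in $M_F$, where $F=W_a$. From now on, `generic' refers to sets obtained from generic filters containing $a$. Such a set stays generic when finitely many columns beyond $a$ are replaced by others with sizes in $L$.

Put $\DD=\{W_b\setminus F:b\text{ extends }a\}$. Every $\Sigma$-sentence over $M_F$ that is forced by $a$ is frequent in $\DD$. Indeed, given $N$, extend $a$ past the columns that meet $N$ without adding any point of $N$, and continue generically until a witness appears.

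\smallskip

For (b), suppose that $a$ forces $(\forall n)(\exists!m<2)\varphi(n,m)$. If one generic set contains another, then the two give the same value $m$ for each $n$, by persistence and uniqueness.

Any two permitted columns are connected by a finite chain of inclusions between permitted columns. To see this, let $l=\min L$. Every permitted column contains one of size $l$, and two $l$-element sets that differ by exchanging one element lie in a common permitted column. Hence $m$ is unaffected by changing finitely many columns beyond $a$.

Some extension $b$ of $a$ forces a value $m$, and every generic set can be changed in finitely many columns so that it begins with $b$. So $a$ itself forces $\varphi(n,m)$. Then $\varphi(n,m)$ is frequent in $\DD$, whereas $\varphi(n,1-m)$ holds in no $M_{F\cup D}$ with $D\in\DD$. By (F3), the function $n\mapsto m$ is in $M_F$.

\smallskip

For (c) and (d), let $(A_n)$ be the given classes. If every $A_n$ has a member in $M_F$, then $\AC$ in $M_F$ provides a choice sequence. So assume that $A=A_n$ has none; we derive a contradiction. By (F1), every $x\in M_\N$ has a least set $\sigma(x)$ such that $x\in M_{F\cup\sigma(x)}$. We call it the \emph{base} of $x$. The members of $A$ have non-empty bases.

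In case (c), the sentence `$A\neq\emptyset$' is frequent in $\DD$. Hence $A$ has $g(n)+1$ members whose bases are pairwise disjoint and lie in columns beyond $a$. One extension of $a$ contains all these bases. This contradicts the bound $g(n)$ forced by $a$.

\smallskip

In case (d), put $k=\max K$ and $d=\max L$. We ignore the columns of $a$ and number the remaining ones from $0$. A \emph{box} is a set $U$ in which every column has at most $d$ elements. Let $A(U)$ be the set of members of $A$ whose base is contained in $U$. Every finite box is contained in a generic set, so
\begin{equation}\label{bound}
|A(U)|\leq k\text{ for every box }U,\qquad |A(U)|\in K\text{ for generic }U.
\end{equation}
We construct a combinatorial function mapping $L$ into $K$ in three steps.

\smallskip

\emph{Step 1: a homogeneous box.}
For infinite $Y\subseteq\N$ and $1\leq l\leq d$, let $U_l(Y)$ be the box whose $m$-th column is the $m$-th block of $l$ consecutive elements of $Y$. Since bases are finite, the sets $\{Y:|A(U_l(Y))|\geq j\}$ are open.

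The Galvin--Prikry theorem \cite{GP} says that a Borel colouring of the infinite subsets of $\N$ with finitely many colours is constant on the infinite subsets of some infinite $Y_0$. By \eqref{bound}, we may therefore assume that $|A(U_l(Y))|$ has a constant value $f(l)$ for infinite $Y\subseteq Y_0$, for each $l$. Put $f(0)=0$ and $U=U_d(Y_0)$. A subset of $U$ whose columns all have size $l\geq1$ is of the form $U_l(Y)$ with $Y\subseteq Y_0$. Thus, for $0\leq l\leq d$,
\begin{equation}\label{hom}
|A(U')|=f(l)\quad\text{whenever $U'\subseteq U$ and all columns of $U'$ have size $l$.}
\end{equation}

\emph{Step 2: $f$ is combinatorial.}
Number the positions in each column of $U$ by $1,\dots,d$. For $J\subseteq\{1,\dots,d\}$, let $c_J$ count the members of $A(U)$ for which $J$ is the set of positions used by the base, over all columns. Keeping only the positions in $J$ in each column, we obtain from \eqref{hom} that
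\[
f(|J|)=\sum_{J'\subseteq J}c_{J'}.
\]
By induction on $|J|$, the number $c_J$ depends only on $|J|$; call it $c_{|J|}$. We have $c_0=0$, so $f(l)=\sum_{j=1}^dc_j\binom lj$ for $l\leq d$.

\smallskip

\emph{Step 3: $f(l)\in K$ for all $l\in L$ with $l<d$.}
This needs an argument, as $U$ need not be generic. Suppose that $f(l)\notin K$. Let $r$ be so large that the bases of all members of $A(U)$ lie in the first $r$ columns. Choose a generic $W_r$ that agrees with $U$ on those columns. Call a member of $A(W_r)$ \emph{late} if its base meets a column with index at least $r$. There are at most $k$ late members.

Assume first that the base of each late member meets at least $k$ of the first $r$ columns. We can then pick one point from each of these bases, in pairwise different columns below $r$. Shrink each of the first $r$ columns of $W_r$ to size $l$, omitting the chosen points; this is possible as $l<d$. The resulting set $W'$ is generic, and $A(W')$ has no late member. Let $U'\subseteq U$ have all columns of size $l$ and agree with $W'$ below $r$. By the choice of $r$ we have $A(W')=A(U')$. Now \eqref{bound} and \eqref{hom} give $f(l)\in K$, contrary to our supposition.

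So for every large $r$ there is a late member $x_r$ whose base meets fewer than $k$ of the first $r$ columns. Let $\tau_r\subseteq U$ be the part of $\sigma(x_r)$ in those columns. Then $|\tau_r|<kd$. By the $\Delta$-system lemma for sets of bounded size, there is an infinite set of indices $r$ on which all pairwise intersections of the $\tau_r$ equal one set $\tau$.

For these $r$, the sets $\tau_r\setminus\tau$ are pairwise disjoint subsets of $U$, whose columns are finite. Hence the non-empty sets $\sigma(x_r)\setminus\tau$ eventually avoid any given finite set of columns. Choose $k+1$ of them that occupy pairwise disjoint sets of columns and avoid the columns of $\tau$. The corresponding $x_r$ are distinct, and the union of their bases is a box. This contradicts \eqref{bound}, and finishes Step 3.

\smallskip

Finally, $f(d)\leq k$ by \eqref{bound}. Increase $c_d$ until $f(d)=k$, which leaves $f(l)$ unchanged for $l<d$. The resulting combinatorial function maps $L$ into $K$, contrary to the hypothesis of (d).
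\end{proof}

We can now answer (Q0).

\begin{thm}\label{main}
Let $L$ be a non-empty finite set of positive integers, and let $\mathcal S$ be a non-empty collection of such sets. The following are equivalent.
\begin{enumerate}
\item[(i)] Some combinatorial function maps $L$ into some $K\in\mathcal S$.
\item[(ii)] In the second-order reading, $\ACA+\{\CC_K:K\in\mathcal S\}$ proves $\CC_L$.
\item[(iii)] In the second-order reading, every $\omega$-model of $\DCA+\{\CC_K:K\in\mathcal S\}$ satisfies $\CC_L$.
\item[(iv)] In the third-order reading, $\ACAo+\{\CC_K:K\in\mathcal S\}$ proves $\CC_L$.
\item[(v)] In the third-order reading, every $\omega$-model of $\Zo+\DCA+\{\CC_K:K\in\mathcal S\}$ satisfies $\CC_L$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{easy}, (i) implies (ii) and (iv), and these imply (iii) and (v) respectively. Suppose that (i) fails. Then $L$ has at least two elements, since $k\binom nl$ maps $l$ to $k$. Applying Theorem \ref{columns} to the two frames of Theorem \ref{exist} refutes (iii) and (v).
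\end{proof}

\begin{cor}
Over $\DCA$, none of the principles $\CC_{\{n,n+1\}}$, $n\geq1$, follows from all the others, even in $\omega$-models. Hence every countable partial order embeds into the theories between $\Delta^1_1$-comprehension and $\Pi^1_1$-separation.
\end{cor}
\begin{proof}
Let a combinatorial $f$ map $\{l,l+1\}$ into $\{n,n+1\}$. Since $f(l)>0$, we have $c_j>0$ for some $j\leq l$. So $f(l+1)-f(l)=\sum_jc_j\binom l{j-1}$ is positive, and must equal $1$. This forces $c_1=1$ and $c_2=\dots=c_{l+1}=0$, whence $n=f(l)=l$. By Theorem \ref{main}, the map
\[
I\mapsto\DCA+\{\CC_{\{n,n+1\}}:n\in I\}
\]
is an order embedding of the power set of $\N^+$. All these theories follow from $\SEP$ by Theorem \ref{sepfin}.
\end{proof}

\subsection{K\"onig versus Bolzano and Weierstrass}\label{bw}
The proof of Theorem \ref{sepfin} uses that each class is finite. We now show that $\SEP$ does not provide accumulation points. The measure bound in the following conditions is modelled on amoeba forcing.

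\begin{thm}\label{amoeba}
In any frame there is an infinite generic $W$ such that $M_W$ satisfies $\SEP$, while some infinite countable class has no accumulation point in $M_W$.
\end{thm}
\begin{proof}
Identify $\N$ with $2^{<\N}$. Write $[s]$ for the basic clopen set given by $s$, and $\lambda$ for the uniform measure. A condition $a$ consists of a finite partial function $d_a:2^{<\N}\to2$, a clopen set $O_a$, and a rational $\varepsilon_a$ with $\lambda(O_a)<\varepsilon_a\leq1$. Put $W_a=d_a^{-1}(1)$. We let $b\leq a$ if
\[
d_b\supseteq d_a,\quad O_b\supseteq O_a,\quad\varepsilon_b\leq\varepsilon_a,\quad\text{and}\quad[s]\cap O_a=\emptyset\text{ for all }s\in W_b\setminus W_a.
\]
Let $H$ be generic and $W=\bigcup_{a\in H}W_a$. This set is infinite, since no $O_a$ is the whole space.

The class $A=\{s^\frown w_s:s\in W\}$ is infinite and countable in $M_W$, by (F1) and (F2). Let $x\in2^\N\cap M_W$. As $x\in V^*$, genericity gives $a\in H$ with $x\in O_a$. The neighbourhood $O_a$ contains $s^\frown w_s$, for $s\in W$, only if $s\in W_a$. So $x$ is not an accumulation point of $A$.

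For $\SEP$, let $a\in H$ force $(\forall n)(\exists m<2)\varphi(n,m)$, with parameters in $M_{W_a}$. Let $a'$ result from $a$ by replacing $\varepsilon_a$ with
\[
\varepsilon'=\tfrac12\big(\lambda(O_a)+\varepsilon_a\big).
\]
The conditions $b'$ with $b\leq a$ are dense below $a$. Replacing $a$ by such a $b$, we may assume that $a'\in H$. Put $F=W_a$. For clopen $O\supseteq O_a$ with $\lambda(O)<\varepsilon'$, let $\DD_O$ consist of the finite sets of strings $s$ with $[s]\cap O=\emptyset$.

We claim that for each $n$ there is $m<2$ such that $\varphi(n,m)$ is frequent in every $\DD_O$. Otherwise, let $O_m$ and $N_m$ witness the failure for $m=0,1$. Then $\lambda(O_0\cup O_1)<\varepsilon_a$. Extend $a$ by replacing $O_a$ with $O_0\cup O_1$ and giving the value $0$ to all undecided strings in $N_0\cup N_1$. A generic set through this condition makes some $\varphi(n,m)$ true. This happens in some $M_{F\cup D}$ with $D\in\DD_{O_m}$ and $D\cap N_m=\emptyset$, a contradiction.

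By (F3), some $g\in M_F$ selects such values $m$. Fix $n$ and $b\leq a'$. There is $D\in\DD_{O_b}$, disjoint from the domain of $d_b$, with $M_{F\cup D}\models\varphi(n,g(n))$. We may extend $b$ by adding $D$ to $W_b$. By genericity, $M_W\models\varphi(n,g(n))$.
\end{proof}

\begin{thm}\label{cohen}
In any frame, if $W$ is Cohen generic, then $M_W$ satisfies bounded $\NC$, and hence $\SEP$ and $\ABW$, but not $\NC$.
\end{thm}
\begin{proof}
Let a Cohen condition $a$ in the generic filter force $(\forall n)(\exists m<e(n))\varphi(n,m)$, with all parameters in $M_F$ for $F=a^{-1}(1)$. Let $\DD$ be the family of all finite sets. For each $n$, some $\varphi(n,m)$ with $m<e(n)$ is frequent in $\DD$. Otherwise, extending $a$ by zeros on the finitely many sets $N_m$ that witness the failures would force all these sentences to be false. Now (F3) and genericity give a choice function, as in the previous proof.

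Applied to $(\forall n)(\exists i>n)(\exists x)(x=w_i)$, the principle $\NC$ would give an infinite subset of $W$ in $M_W\subseteq V^*$. This contradicts genericity.
\end{proof}

\subsection{Tagged trees}\label{steel}
We define two forcings: $\PP_1$ for Theorem \ref{exist}(a), and $\PP_2$ for Section \ref{numbers}. Both are variants of Steel's forcing, and Lemmas \ref{retag} and \ref{basic} adapt his arguments \cite{Ste}. Admitting only selected paths into the model goes back to Van Wesep \cite{VW}. The main new ingredients are the proof of (F3) and the non-basic labels of $\PP_2$.

Let $\kappa=\omega_1^{\mathrm{CK}}$, and write $\LL_\kappa$ for the corresponding level of the constructible hierarchy. We use the following standard facts \cite{Sac,Sim}. Every $\HYP(Z)$ satisfies $\Sigma^1_1$-choice. A total $\Pi^1_1(Z)$-relation on $\N$ has a selector in $\HYP(Z)$. If $\omega_1^Z=\kappa$, then $\LL_\kappa[Z]$ is admissible, its reals form $\HYP(Z)$, and the subsets of $\N$ that are $\Sigma_1$ over it are $\Pi^1_1(Z)$.

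\subsubsection{Definitions}
A \emph{node} is a non-empty finite sequence of natural numbers, and a \emph{root} is a node of length one. \emph{Tree $i$} consists of the nodes beginning with $i$. A \emph{label} is a finite sequence of length at least two, and is \emph{basic} if its length is two. For non-basic $s$, let $s^-$ be $s$ without its last entry. A set of labels is \emph{closed} if it is closed under $s\mapsto s^-$. The \emph{tags} are the ordinals below $\kappa$, followed by two further symbols $\infty<\top$.

\begin{defi}
A \emph{condition} $p$ consists of the following.
\begin{itemize}
\item A finite set $t_p$ of nodes, closed under non-empty initial segments.
\item A map $h_p$ from $t_p$ to tags. Roots have tag $\top$. If $y$ is a child of $x$, then $h_p(y)\leq h_p(x)$, strictly so if $h_p(x)$ is a non-zero ordinal.
\item A finite closed set $J_p$ of labels and, for each $s\in J_p$, a subtree $b_p(s)\subseteq t_p$ with root $\langle s(0)\rangle$ whose nodes all have tag $\top$. If $s$ is basic, $b_p(s)$ is a chain. Otherwise $b_p(s)\supseteq b_p(s^-)$.
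\end{itemize}
We let $q\leq p$ if $h_q\supseteq h_p$, $J_q\supseteq J_p$, and for all $s\in J_p$:
\begin{itemize}
\item $b_q(s)\cap t_p=b_p(s)$;
\item if $s$ is non-basic, no node of $b_p(s)\setminus b_p(s^-)$ has a child in $b_q(s)\setminus t_p$.
\end{itemize}
The forcing $\PP_1$ consists of the conditions with $J_p=\{\langle i,0\rangle:\langle i\rangle\in t_p\}$; here we write $i$ for the label $\langle i,0\rangle$. The forcing $\PP_2$ consists of the conditions all of whose nodes and labels begin with $0$.
\end{defi}

We use two operations on conditions. First, when extending $p$, we may specify $b(s)$ on a closed set of labels and \emph{complete} the remaining labels of $J_p$. This means putting $b(s)=b_p(s)$ for basic $s$, and $b(s)=b_p(s)\cup b(s^-)$ otherwise. The requirements on an extension then hold for the remaining labels.

Secondly, let $1\leq\gamma<\kappa$ and $h_p(x)\geq\gamma$. Put $\gamma_p(x)=\gamma+k$, where $k$ is largest such that some $y\supseteq x$ in $t_p$ of length $|x|+k$ has tag at least $\gamma$. Then $\gamma_p(x)\leq h_p(x)$, and $\gamma_p$ decreases strictly from parent to child. Take an upward closed subset of $t_p$ that contains no root and meets no $b_p(s)$. Replacing the tags $\geq\gamma$ on this set by $\gamma_p$ gives a condition. We call this \emph{lowering to $\gamma$}.

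\smallskip

Let $G$ be generic over $V$ for $\PP_1$ or $\PP_2$. Let $h$ be the union of the $h_p$, and $B_s$ the union of the $b_p(s)$, for $p\in G$. Put $T=\{x:h(x)\neq0\}$. By genericity, the $B_s$ for basic $s$ are pairwise distinct infinite paths $w_s$. For non-basic $s$, the definition of $\leq$ ensures that each node of $B_s\setminus B_{s^-}$ has only finitely many extensions in $B_s$.

Also by genericity, a node with ordinal tag $\alpha$ has children with every tag below $\alpha$, and any other node has a child with tag $\infty$. So for $\alpha>0$ we have $h(x)\leq\alpha$ exactly if all children of $x$ have tags below $\alpha$. Hence the function $\min(h,\gamma)$ is obtained from $T$ by a recursion of length $\gamma$.

A \emph{support} is a finite closed set $F$ of labels. For $\PP_1$ we also allow the set $\N$ of all its labels. Let $Z_F$ be the join of $T$ and $(B_s)_{s\in F}$. For finite $F$, put $M_F=\HYP(Z_F)$.

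An \emph{$F$-sentence} is an infinitary propositional formula in $\LL_\kappa$ built with $\neg$ and $\bigvee$ from the atoms `$x\in T$' and `$x\in B_s$' for $s\in F$. Atoms have \emph{level} $\ell=1$. Furthermore $\ell(\neg\psi)=\ell(\psi)+\omega$, and the level of a disjunction is the supremum of $1$ and the levels of the disjuncts. We define:
\begin{itemize}
\item $p\Vdash x\in T$ if $x\in t_p$ and $h_p(x)\neq0$;
\item $p\Vdash x\in B_s$ if $s\in J_p$ and $x\in b_p(s)$;
\item $p\Vdash\bigvee\Psi$ if $p\Vdash\psi$ for some $\psi\in\Psi$;
\item $p\Vdash\neg\psi$ if there is no $q\leq p$ with $q\Vdash\psi$.
\end{itemize}
By the usual induction, forcing is preserved by extensions, and a sentence is true if and only if some $p\in G$ forces it.

\subsubsection{Basic properties}
Write $p\sim_{\gamma,F}q$ if $t_p=t_q$, $\min(h_p,\gamma)=\min(h_q,\gamma)$, and $b_p(s)=b_q(s)$ for $s\in F\cap J_p$. For $\PP_2$ we also require $F\subseteq J_p\cap J_q$.

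\begin{lem}\label{retag}
\leavevmode
\begin{enumerate}
\item[(a)] If $p\sim_{\gamma+\omega,F}q$ and $p'\leq p$, then there is $q'\leq q$ with $p'\sim_{\gamma,F}q'$.
\item[(b)] If $\psi$ is an $F$-sentence and $p\sim_{\ell(\psi),F}q$, then $p\Vdash\psi$ if and only if $q\Vdash\psi$.
\item[(c)] The relation $\Vdash$ is $\Delta_1$ over $\LL_\kappa$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), put $t_{q'}=t_{p'}$ and $b_{q'}(s)=b_{p'}(s)$ for $s\in F\cap J_{p'}$, and complete the other labels of $J_q$. In $\PP_1$, a new root whose label is not in $F$ receives the one-element chain. Give a new node $y$ the tag $\top$ if it is a root or lies in $b_{p'}(s)$ for some $s\in F$. Otherwise give it the tag $h_{p'}(y)$ if this is below $\gamma$, and $\gamma_{p'}(y)$ if not.

The parent of a new node tagged $\top$ is again tagged $\top$. The only other case to check is that of an old parent $x$ and a new child $y$ tagged $\gamma_{p'}(y)$. If $h_p(x)\geq\gamma+\omega$, then $h_q(x)\geq\gamma+\omega>\gamma_{p'}(y)$. Otherwise $h_q(x)=h_p(x)>h_{p'}(y)\geq\gamma_{p'}(y)$. Thus $q'$ is as required.

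Part (b) follows by induction on $\psi$, using (a) for negation.

For (c), suppose that $q\leq p$ forces the $F$-sentence $\psi$. In $\PP_2$ we may assume $F\subseteq J_q$. Lower the ordinal tags on $t_q\setminus t_p$ to $\ell(\psi)$. The result extends $p$ and forces $\psi$ by (b). So the quantifier in the clause for negation can be bounded, and $\Vdash$ is defined by recursion in $\LL_\kappa$.
\end{proof}

An \emph{$F$-name} is a sequence $\dot X=(\dot X_n)\in\LL_\kappa$ of $F$-sentences. Its value is the set of $n$ for which $\dot X_n$ is true. An arithmetical statement about the values of $F$-names is expressed by an $F$-sentence in the obvious way.

\begin{lem}\label{basic}
\leavevmode
\begin{enumerate}
\item[(a)] For every support $F$ we have $\omega_1^{Z_F}=\kappa$. For finite $F$, the sets in $M_F$ are the values of $F$-names.
\item[(b)] For finite $F$, the paths of $T$ in $M_F$ are the $w_s$ with $s\in F$ basic.
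\end{enumerate}
\end{lem}
\begin{proof}
For (a), suppose that some program computes from $Z_F$ a well-order $\prec$ of $\N$ of type $\kappa$. Define the $F$-sentences
\[
\rho_{n,\alpha}=\bigwedge_m\Big(m\prec n\to\bigvee_{\delta<\alpha}\rho_{m,\delta}\Big),
\]
which say that $n$ has rank at most $\alpha$. By the forcing theorem for $V$, there is $p\in G$ such that for every $n$, every $q\leq p$ has an extension forcing some $\rho_{n,\alpha}$. In $\PP_2$, take $F\subseteq J_p$.

Iterating $\Sigma_1$-collection in $\LL_\kappa$ for $\omega$ steps gives a limit $\beta<\kappa$, above the ordinal tags of $p$, with the following property. If the ordinal tags of $q$ are below $\beta$, then we can take $\alpha<\beta$ and $\ell(\rho_{n,\alpha})+\omega<\beta$.

For arbitrary $q\leq p$, let $q^*\leq p$ result from replacing the ordinal tags $\geq\beta$ by $\infty$. Then $q^*\sim_{\beta,F}q$. Some extension of $q^*$ forces a sentence $\rho_{n,\alpha}$ as above, and by Lemma \ref{retag} so does some extension of $q$. By genericity all ranks are below $\beta$, a contradiction.

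Consequently, every set in $M_F$ is computable from an iterate of the jump of $Z_F$ along a computable well-order, and so has an $F$-name. Convers, values of $F$-names belong to $\LL_\kappa[Z_F]$.

For (b), let $w\in M_F$ be a path of $T$. Suppose that a non-root node $x$ of $w$ lies in no $B_s$ with $s\in F$. Let $\psi$ be the $F$-sentence saying that a name for $w$ denotes a path of $T$ through $x$. Take $p\in G$ forcing $\psi$, with $x\in t_p$ and $F\subseteq J_p$. Remove the nodes $y\supseteq x$ from all $b_p(s)$, and lower their tags to $\ell(\psi)$. By Lemma \ref{retag}, the resulting condition forces $\psi$. But it gives $x$ an ordinal tag, so it makes $T$ well-founded above $x$, a contradiction.

As $F$ is finite, $w$ is therefore a path of a single $B_s$ with $s\in F$. For non-basic $s$, every path of $B_s$ is a path of $B_{s^-}$, and the claim follows.
\end{proof}

\subsubsection{The second-order frame}
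In this section $G$ is generic for $\PP_1$, and $F$ is finite. A condition $q$ is a \emph{$(\gamma,F)$-guess} if its ordinal tags are below $\gamma$, $\min(h_q,\gamma)=\min(h,\gamma)$ on $t_q$, and $b_q(i)=B_i\cap t_q$ for all $i\in F\cap J_q$. The set of these guesses belongs to $\LL_\kappa[Z_F]$, and is a $\Delta_1$-function of $\gamma$ there.

\begin{lem}\label{splice}
Let $D$ be finite and disjoint from $F$, and let $\psi$ be an $(F\cup D)$-sentence of level at most $\gamma$.
\begin{enumerate}
\item[(a)] If $\psi$ is true and the ordinal tags of $p\in G$ are below $\gamma$, then some $(\gamma,F)$-guess $q\leq p$ forces $\psi$.
\item[(b)] Suppose that a $(\gamma,F)$-guess $q$ forces $\psi$, and that $u\in G$ satisfies $t_u\supseteq t_q$. Then some $v\sim_{\gamma,\emptyset}u$ forces $\psi$, extends $q$ on the trees in $D$, and coincides with $u$ on all other trees.
\end{enumerate}
\end{lem}
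\begin{proof}
For (a), take a condition in $G$ below $p$ that forces $\psi$. Replace its ordinal tags $\geq\gamma$ by $\infty$, and apply Lemma \ref{retag}.

For (b), define $v$ on the trees in $D$ as follows. Keep the tags and chains of $q$. Give a node of $t_u\setminus t_q$ its tag in $u$ if that is below $\gamma$, and $\infty$ otherwise, except that a new root receives $\top$ and the one-element chain. This is a condition because $q$ is a guess. The restriction $v_0$ of $v$ to $t_q$ satisfies $v\leq v_0\sim_{\gamma,F\cup D}q$, so $v\Vdash\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}\textup{(a)}]
Take $V^*=V[G]$ and the models $M_F=\HYP(Z_F)$, all of which satisfy $\AC$. By Lemma \ref{basic}(b), the matrix `$x$ is a path of $T$ beginning with $i$' gives (F2), up to coding paths in $2^\N$.

\smallskip

For the rest of (F1), let $X\in M_{F_0}\cap M_{F_1}$. Put $F=F_0\cap F_1$ and $D=F_0\setminus F_1$. Choose an $F_0$-name $\dot X$ and an $F_1$-name $\dot Y$ for $X$, and $p\in G$ forcing that they are equal. Let $\gamma$ exceed the ordinal tags of $p$ and the levels of all $\neg\dot X_n$ and $\neg\dot Y_n$. We claim that
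\[
n\in X\iff\text{some $(\gamma,F)$-guess $q\leq p$ forces $\dot X_n$},
\]
which gives $X\in M_F$. The forward direction is Lemma \ref{splice}(a).

Suppose that $q$ is such a guess but $n\notin X$. Take $u\leq p$ in $G$ with $t_u\supseteq t_q$ and $u\Vdash\neg\dot Y_n$. Lemma \ref{splice}(b) gives $v\leq p$ with $v\Vdash\dot X_n$. Since $F_1\cap D=\emptyset$, we have $v\sim_{\gamma,F_1}u$. Hence $v\Vdash\neg\dot Y_n$, contradicting the choice of $p$.

\smallskip

For (F3), write $\varphi(n,m)$ as $(\exists X)\theta(n,m,X)$, and fix $F$-names for the parameters. For $1\leq\gamma<\kappa$, let $R_\gamma(n,m,D)$ say that, for some $(F\cup D)$-name $\dot X\in\LL_\gamma$, the sentence $\theta(n,m,\dot X)$ has level at most $\gamma$ and is forced by a $(\gamma,F)$-guess. We claim that $\varphi(n,m)$ is frequent in $\DD_k$ if and only if there is $\gamma<\kappa$ such that
\begin{equation}\label{freq}
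(\forall N)(\exists D\in\DD_k)\big[D\cap(N\cup F)=\emptyset\wedge R_\gamma(n,m,D)\big].
\end{equation}

Suppose that $\varphi(n,m)$ is frequent. For each $N$ there are a suitable $D$ and a name for a true witness. By $\Sigma_1$-collection in the admissible set $\LL_\kappa[Z_\N]$, one $\gamma$ bounds enough of these names and the levels of the associated sentences. Lemma \ref{splice}(a) then gives \eqref{freq}.

Conversely, suppose that \eqref{freq} holds for $\gamma$. Choose $p_0\in G$ such that it holds for every generic filter containing $p_0$. Fix $N$ and $p\leq p_0$, and take a generic $G'$ containing $p$. Applying \eqref{freq} to $G'$ gives $D\in\DD_k$ disjoint from $N\cup F\cup J_p$, an $(F\cup D)$-name $\dot X$, and a guess $q$ for $G'$ that forces $\theta(n,m,\dot X)$.

Apply Lemma \ref{splice}(b) to $G'$ and some $u\leq p$ in $G'$ with $t_u\supseteq t_q$. The resulting $v$ extends $p$, because $p$ mentions no tree in $D$. Hence the conditions that force a witness in some $M_{F\cup D}$, with $D\in\DD_k$ disjoint from $N$, are dense below $p_0$. One of them lies in $G$, which proves the claim.

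By the claim, frequency is $\Sigma_1$ over $\LL_\kappa[Z_F]$, hence $\Pi^1_1(Z_F)$, as a relation in $n,m,k$. It remains $\Pi^1_1(Z_F)$ after quantifying universally over $k$. If the resulting relation is total, it has a selector in $M_F$.
\end{proof}

\subsection{Choosing numbers versus choosing sets}\label{numbers}
In the third-order reading, $\NC$ does not imply $\AC$, since only the former is provable in $\mathsf{ZF}$ \cite{NS}. This argument says nothing about arithmetical classes, for which $\mathsf{ZF}$ proves both. A related separation in the Weihrauch lattice is due to Angl\`es d'Auriac and Kihara \cite{AK}.

We use $\PP_2$. Its non-basic labels reveal enough extendible nodes of $T$ to solve every instance of $\NC$, without adding any paths.

\begin{thm}\label{nc}
There is an $\omega$-model of second-order $\NC$ containing a tree that has infinitely many paths in the model, but no infinite sequence of distinct paths. In particular, $\NC$ does not imply $\AC$.
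\end{thm}
\begin{proof}
Let $G$ be generic for $\PP_2$, and let $M$ be the union of all $M_F$. By Lemma \ref{basic}(b), the tree $T$ has the stated property. Hence $\AC$ fails for the classes of lists of $n$ distinct paths.

Suppose that $M\models(\forall n)(\exists m)(\exists X)\theta(n,m,X)$, and fix names for the parameters. Choose $p\in G$ such that this holds for every generic filter containing $p$. By density, we may assume that $F=J_p$ is non-empty and supports the parameters, and that every node tagged $\top$ in $p$ lies in some $b_p(s)$. The last property is arranged by adding basic labels. Let $k$ exceed all entries of the labels in $F$, and put
\[
F^+=F\cup\{s^\frown k:s\in F\}.
\]
Let $R(n,m)$ say that there are a condition $q$ with $F\subseteq J_q$ and a $J_q$-name $\dot X$ such that $q$ forces $\psi=\theta(n,m,\dot X)$ and the following hold.
\begin{enumerate}
\item[(1)] $\min(h_q,\ell(\psi))=\min(h,\ell(\psi))$ on $t_q$.
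\item[(2)] For $s\in F$ we have $b_q(s)=B_s\cap t_q$. If $s$ is also non-basic, no node of $b_q(s)\setminus b_q(s^-)$ has a child in $B_s\setminus t_q$.
\item[(3)] Every node tagged $\top$ in $q$ lies in $\bigcup_{s\in F^+}B_s$.
\end{enumerate}
This relation is $\Sigma_1$ over $\LL_\kappa[Z_{F^+}]$. We show that it is total and that it implies $M\models(\exists X)\theta(n,m,X)$. A selector for $R$ in $M_{F^+}$ is then the required choice function.

\smallskip

\emph{$R$ is total.}
Fix $n$, and let $u\leq p$ satisfy $F^+\subseteq J_u$. Form $v$ from $u$ by deleting the labels outside $F$ and changing $\top$ to $\infty$ at all nodes outside $\bigcup_{s\in F}b_u(s)$. Then $v\leq p$, by the assumption on the nodes of $p$. So there are $q\leq v$, a number $m$, and a $J_q$-name $\dot X$ with $q\Vdash\theta(n,m,\dot X)$.

We define $u'\leq u$ with nodes $t_q$ and labels $J_u$. Use the tags of $u$ on $t_u$ and those of $q$ elsewhere. For $s\in F$, let $N_s$ consist of the nodes of $t_q\setminus t_u$ tagged $\top$ whose longest initial segment in $t_u$ belongs to $b_u(s)$. Put
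\[
b_{u'}(s)=b_q(s),\qquad b_{u'}(s^\frown k)=b_u(s^\frown k)\cup N_s,
\]
and complete the remaining labels. The second set is a subtree containing the first, and its new nodes are attached only at nodes of $b_u(s)$. Thus $u'$ is a condition extending $u$.

If $u'\in G$, then $q$ satisfies (1) and (2). It also satisfies (3): an old node tagged $\top$ in $q$ lies in some $b_u(s)$ with $s\in F$, and a new one therefore lies in some $N_s$. Such conditions $u'$ are dense below $p$, so $R(n,m)$ holds for some $m$.

\smallskip

\emph{$R$ gives correct answers.}
Let $q$ and $\dot X$ witness $R(n,m)$. Replace the tags of $q$ by those of $h$, and call the result $q^*$. This is a condition by (3), and it forces $\psi$ by (1) and Lemma \ref{retag}. Let $r$ be $q^*$ with the labels outside $F$ deleted. By (2), every condition in $G$ that contains the nodes and labels of $r$ extends $r$. Hence $r\in G$.

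Given $u\leq r$, choose a computable automorphism $\pi$ of the forest of labels that fixes $F$ pointwise and moves $J_q\setminus F$ off $J_u$. For this, exchange the cone above each minimal label of $J_q\setminus F$ with the cone above an unused sibling. Extend $u$ to $u'$ by adding the labels $\pi s$ for $s\in J_q\setminus F$, with
\[
b_{u'}(\pi s)=b_q(s)\cup b_u(s_0).
\]
Here $s_0$ is the longest initial segment of $s$ in $F$; if there is none, the second term is omitted.

We have $b_{u'}(\pi s)\cap t_q=b_q(s)$. A node of $t_q$ with a child in $b_{u'}(\pi s)\setminus t_q$ lies in $b_q(s_0)\subseteq b_q(s^-)$. Therefore $u'\leq\pi q^*$. By genericity, $\pi q^*\in G$ for some such $\pi$.

Renaming labels preserves forcing, and $\pi$ fixes the names of the parameters. So $\theta(n,m,\pi\dot X)$ is true, and the value of $\pi\dot X$ is a witness in $M$.
\end{proof}

Viewed as a graph, $T$ has arbitrarily many disjoint rays in $M$, but not infinitely many. So $\NC$ does not imply Halin's infinite ray theorem. This strengthens the corresponding results for $\DCA$ and $\ABW$ in \cite{BGS}.

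\subsection{Finite sets in second- and third-order arithmetic}
We collect the consequences of the above, starting with the second-order picture.

\begin{cor}
Over $\ACA$ with $\Sigma^1_1$-induction, one of the nine second-order principles in \eqref{diagram} implies another if and only if the diagram contains a path from the first to the second. Every other implication fails in an $\omega$-model.
\end{cor}
\begin{proof}
The implications $\DCA\to\INDEC$, $\INDEC\to\UAC$, and $\ABW\to\FIN$ are proved in \cite{Mon}, \cite{Nee}, and \cite{Goh} respectively. The other arrows are immediate or proved in Section \ref{positive}.

There are $\omega$-models witnessing $\INDEC\not\to\DCA$ by \cite{Nee}, and $\ABW\not\to\INDEC$ by \cite{Con}. We have $\NC\not\to\AC$ by Theorem \ref{nc}, and $\SEP\not\to\ABW$ by Theorem \ref{amoeba}. Theorem \ref{columns} gives $\HGT\not\to\FIN$ for $L=\N^+$, and $\DCA\not\to\HGT$ for $L=\{1,2\}$. Any implication not given by a path in \eqref{diagram} would contradict one of these six facts by transitivity.
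\end{proof}

Finally, we return to the third-order principles of \cite{San}. Let $(E_n)$ be a sequence of non-empty finite sets of reals, where a set is finite if it has a bounded injection to $\N$. Let $Q$ be a relation such that every element of $E_{n+1}$ has a $Q$-predecessor in $E_n$. The principle $\Korg_2$ asserts that there are $x_n\in E_n$ with $x_nQx_{n+1}$ for all $n$. The principle $\Korg_0$ is the case of a graph whose vertex set $\bigcup_nE_n$ is countable.

The principle $\ADS_0$ says that a linear order on an infinite countable set of reals has an infinite ascending or descending sequence. The Cantor--Bernstein principle $\CBN$ says that a countable set containing a sequence of distinct reals has a bijection to $\N$. By \cite{San}, $\cocode_0$ is equivalent to $\CBN+\cocode_1$ and implies $\ADS_0$.

\begin{cor}\label{third}
The following hold over $\Zo$ with full induction.
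\begin{enumerate}
\item[(a)] $\cocode_1+\DCA$ implies neither $\Korg_0$ nor $\Korg_2$, even for levels with at most two elements.
\item[(b)] $\Korg_0+\Korg_2$ does not imply that every infinite countable subset of $[0,1]$ has an accumulation point.
\item[(c)] $\Korg_0+\Korg_2+\ABW$ implies none of $\ADS_0$, $\CBN$, and $\cocode_0$.
\end{enumerate}
\end{cor}
\begin{proof}
Use the frame of Theorem \ref{exist}(b), and identify $2^\N$ with the middle-thirds set. Part (a) follows from Theorem \ref{columns} for $L=\{1,2\}$, joining all vertices on consecutive levels. Here $\UAC$ holds because no combinatorial function maps $L$ into $\{1\}$.

Next, $\FIN$ implies $\Korg_2$, and hence $\Korg_0$, in $\omega$-models. Indeed, with the canonical representations of reals provided by $\mu$, the $Q$-paths through the first $n$ levels form a non-empty finite class. Choose one such path for each $n$. Then use arithmetical comprehension to select $x_0,x_1,\dots$ so that each initial segment is shared by infinitely many of the chosen paths.

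Part (b) now follows from Theorems \ref{sepfin} and \ref{amoeba}. For (c), use the model of Theorem \ref{cohen}. The countable set $\{w_i:i\in W\}$, ordered by index, refutes $\ADS_0$. So $\cocode_0$ fails, and since $\cocode_1$ holds, so does $\CBN$.
\end{proof}

Thus $\Korg_0$ lies strictly between $\cocode_1$ and $\cocode_0$, the implication $\Korg_2\to\cocode_1$ does not reverse, and $\CBN$ is needed in the splitting $\cocode_0\leftrightarrow[\Korg_0+\CBN]$ of \cite{San}. Without $\CBN$, Theorem \ref{main} shows that K\"onig's lemma alone has infinitely many independent cases, even over $\Zo$.

\end{document}
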